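\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}

\newcounter{para}[section]
\renewcommand{\thepara}{\arabic{section}.\arabic{para}}
\newcommand{\pp}[2]{\par\medskip\noindent\refstepcounter{para}\label{#1}{\bf \thepara\ #2}}
\newcommand{\proof}{\par\smallskip\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\Box$\par}
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}\\}

\newcommand{\Alb}{{\rm Alb}}
\newcommand{\alb}{{\rm alb}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Mor}{{\rm Mor}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\U}{{\rm U}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ecal}{{\cal E}}
\newcommand{\Lcal}{{\cal L}}
\newcommand{\Ocal}{{\cal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}

\title{Generalized Albanese morphisms\\ from holomorphic one-forms}
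\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hein's generalized Albanese morphism $\alb_r$ of a smooth projective variety
$X$ contracts the curves on which the representations $\pi_1(X)\to\U(r)$ fall
into finitely many conjugacy classes. We give a short construction of it from
linear Hodge theory and the classical Albanese variety. It proves Hein's
theorem in a stronger form: $\alb_r$ is regular in every dimension, no curves
have to be excluded, and the nef line bundle $\Lcal_r$ can be chosen globally
generated.
\end{abstract}

\section{Introduction}
Shafarevich asked whether the universal cover of a projective variety $X$ is
holomorphically convex. When it is, some morphism on $X$ contracts exactly the
curves whose fundamental group has finite image in $\pi_1(X)$. Koll\'ar
\cite{Kol} and Campana \cite{Cam} constructed a rational version of this
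morphism. The answer to the question is positive for linear fundamental groups
\cite{Eys,EKPR}, and a counterexample in general is announced in \cite{OAI}.

Hein \cite{Hein} considered a unitary variant. He looked for a morphism
$\alb_r:X\to\Alb_r(X)$ which contracts a curve $C$ precisely when
$$\Hom(\pi_1(X),\U(r))\to\Hom(\pi_1(C),\U(r))$$
has finite image modulo conjugation. He constructed a nef line bundle
$\Lcal_r$ of degree zero on exactly these curves. From it he obtained a
rational map in general. For a surface he obtained a morphism which has the
required property for all curves outside some divisor $D$. His proof uses
generalized theta divisors and their base point freeness, the theorems of
Mehta--Ramanathan and Langton, an argument of Faltings on a product of two
curves, the nef reduction, and a case analysis for surfaces.

Morphisms of this kind are nowadays built from the Katzarkov--Zuo reductions
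\cite{Kat,Zuo,Eys}, which rest on harmonic maps to buildings; see
\cite{DY,BBT} and the survey \cite{Bak}. We expect that a regular $\alb_r$ can
be extracted from that theory too, and we claim no novelty for its mere
existence. A related result is Arapura's theorem \cite{Ara} that a non-rigid
representation yields a nonzero symmetric differential. It rests on
non-abelian Hodge theory.

We construct $\alb_r$ with none of these tools, and without moduli spaces. The
velocity of a path of unitary representations is a harmonic form
$\theta-\theta^*$, where $\theta$ is a Higgs field. The eigenvalues of $\theta$
are one-forms on a cover of $X$. So the classical Albanese construction
contracts the curves on which $\theta$ is nilpotent. On a curve, at a general
point of the path, a nilpotent Higgs field pairs to zero with the velocity.
But $\theta$ pairs with the velocity to give its own squared norm. Hence
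$\theta$ vanishes on the contracted curves, and there the representation does
not move.

Two parts of this argument are borrowed. The Albanese construction on a
spectral cover is the algebraic half of the Katzarkov--Zuo reduction. The
vanishing of the pairing is the isotropy of the global nilpotent cone, due to
Laumon \cite{Lau} (see also \cite{Fal,Gin}), and we follow the usual proof by
flags. Both are proved below. The step we have not seen elsewhere is to apply
the isotropy to the Higgs field defined by the velocity itself.

Section \ref{ALB} treats the Albanese construction. In section \ref{CO} we
define $\Lcal_r$, and in section \ref{PROP} we find the curves on which it has
degree zero. This already gives the morphism. Section \ref{GA} translates the
result into the language of semistable bundles, by the standard dictionary
which \cite{Hein} also uses, and contains the full statement (theorem
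\ref{main}). In section \ref{SURF} we read off Hein's theorems. We close with
an example.

\medskip\noindent
{\bf Notations.} We work over $\CC$. As in \cite[3.1]{Hein}, $X$ is smooth,
connected and projective. Curves are integral and projective, and may be
singular. Parameter schemes are of finite type; this is no loss, since a
family of bundles is locally on the base a pull back from such a scheme. We
put $R_r(X)=\Hom(\pi_1(X),\U(r))$, and write $E_\rho$ for the flat hermitian
holomorphic bundle defined by $\rho\in R_r(X)$.

\section{The Albanese construction for a Higgs field}\label{ALB}

\pp{forms}{The classical construction.}
Let $\eta_1,\ldots,\eta_r$ be holomorphic one-forms on a smooth projective
variety $Z$. They come from invariant forms on $\Alb(Z)$. Let $B$ be the
largest abelian subvariety on which all of them vanish, and consider
$$\alpha:Z\to A:=\Alb(Z)/B\,.$$
Let $g:Y\to Z$ be a morphism from a smooth curve. The forms $g^*\eta_j$ are
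all zero if and only if the image of $\Alb(Y)\to\Alb(Z)$ lies in $B$, that is,
if and only if $\alpha g$ is constant.

\pp{higgs}{Higgs fields.}
A Higgs field on a vector bundle $E$ is a form
$\theta\in H^0(X,\Omega^1_X\otimes\End E)$ with $\theta\wedge\theta=0$. If we
write $\theta=\sum\varphi_i\,dz_i$, this says that the $\varphi_i$ commute. On
a smooth curve, $\theta=\varphi\,dz$ is called nilpotent if $\varphi$ is
nilpotent at every point.

\pp{spectral}{Proposition.}
{\em For every Higgs field $\theta$ on $X$ there is a globally generated line
bundle $L_\theta$ such that, for every morphism $\kappa:Y\to X$ from a smooth
curve,}
$$\deg\kappa^*L_\theta=0\quad\Longleftrightarrow\quad
\kappa^*\theta\mbox{ \em is nilpotent.}$$
\proof
Over the function field $\CC(X)$ the commuting matrices $\varphi_i$ become
simultaneously triangular after a finite Galois extension, say with group $G$.
Let $\pi:X'\to X$ be the normalization of $X$ in this extension. Then
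$$\pi^*\det(\lambda-\theta)=\prod_{j}(\lambda-\omega_j)$$
for rational sections $\omega_j$ of $\pi^*\Omega^1_X$. For a local vector
field $\xi$ on $X$, the function $\omega_j(\xi)$ is an eigenvalue of
$\theta(\xi)$, hence integral over $\Ocal_X$. As $X'$ is normal, the $\omega_j$
are regular.

Let $\mu:Z\to X'$ be a projective resolution. The $\omega_j$ define
holomorphic one-forms on $Z$, and \ref{forms} gives $\alpha:Z\to A$. For a
morphism $g:Y\to Z$ from a smooth curve these forms pull back to the
eigenvalues of $(\pi\mu g)^*\theta$. Therefore
\begin{equation}\label{nil}
\alpha g\mbox{ is constant}\quad\Longleftrightarrow\quad
(\pi\mu g)^*\theta\mbox{ is nilpotent.}
\end{equation}
In particular, $\alpha$ contracts every curve in a fiber of $\mu$. These
fibers are connected and $\mu_*\Ocal_Z=\Ocal_{X'}$, so $\alpha=\alpha'\mu$ for
a morphism $\alpha':X'\to A$. The map
$x\mapsto\sum_{\gamma\in G}[\alpha'(\gamma x)]$ is $G$-invariant and descends
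to
$$f:X=X'/G\to\Sym^{|G|}A\,.$$
Let $L_\theta$ be the pull back under $f$ of a very ample line bundle.

Neither side of the asserted equivalence changes when $Y$ is replaced by a
finite cover. So we may assume that $\kappa$ lifts to $\kappa':Y\to X'$ and
that each $\gamma\kappa'$ lifts to $Z$. Now $f\kappa$ is constant if and only
if all $\alpha'\gamma\kappa'$ are constant. By (\ref{nil}) this means that
$\kappa^*\theta$ is nilpotent.
\qed

\section{The line bundle $\Lcal_r$}\label{CO}

\pp{arcs}{Arcs of representations.}
An {\em arc} is a real analytic map $t\mapsto\rho_t$ from an open interval $I$
to the real algebraic set $R_r(X)$. A semialgebraic set is a finite union of
submanifolds, each analytically diffeomorphic to an open cube
\cite[2.9.10, 8.1.8]{BCR}. Thus $R_r(X)$ is a finite union of subsets in each
of which any two points lie on an arc.

\pp{hodge}{Hodge theory.}
We use the Hodge theorem on the compact K\"ahler manifold $X$, for forms with
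values in the flat unitary bundle $\End E_\rho$. Every closed form is
uniquely the sum of a harmonic form and an exact form, and harmonic forms are
orthogonal to exact ones. The adjoint and the $(p,q)$-components of a harmonic
form are harmonic. The harmonic $(p,0)$-forms are the holomorphic $p$-forms.
For one-forms the adjoint is given by $(\varphi\,dz)^*=\varphi^*d\bar z$.

\pp{velocity}{The velocity of an arc.}
Along an arc, the bundles $E_t:=E_{\rho_t}$ form a smooth hermitian bundle on
$I\times X$. Choose a unitary identification of it with the pull back of a
hermitian bundle $V$ on $X$. We obtain a smooth family of flat unitary
connections $\nabla_t$ on $V$. Its derivative $a_t=\frac{d}{dt}\nabla_t$ is a
skew-hermitian one-form with values in $\End V$. Differentiating
$\nabla_t^2=0$ once and twice gives
\begin{equation}\label{flat}
\nabla_ta_t=0\,,\qquad \nabla_t\dot a_t+2\,a_t\wedge a_t=0\,.
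\end{equation}
By \ref{hodge} we can write
\begin{equation}\label{dec}
a_t=\theta_t-\theta_t^*+\nabla_tu_t\,,\qquad
\theta_t\in H^0(X,\Omega^1_X\otimes\End E_t)\,,
\end{equation}
with a smooth endomorphism $u_t$ and a unique $\theta_t$. Another
identification changes $a_t$ by an exact form, so $\theta_t$ depends only on
the arc. If $\kappa:Y\to X$ is a morphism from a smooth curve, then pulling
back (\ref{dec}) shows that the form attached to the arc $\kappa^*\rho_t$ is
$\kappa^*\theta_t$. We shall need no regularity of $\theta_t$ or $u_t$ in $t$.

\pp{integrable}{Lemma.}
{\em Each $\theta_t$ is a Higgs field.}
\proof
This is the usual quadratic obstruction (cf.\ \cite{GM}). By (\ref{flat}) the
form $a_t\wedge a_t$ is exact. By (\ref{dec}) so is
$(\theta_t-\theta_t^*)\wedge(\theta_t-\theta_t^*)$. Its $(2,0)$-component
$\theta_t\wedge\theta_t$ is holomorphic, hence harmonic. The form is therefore
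orthogonal to its own $(2,0)$-component, which must vanish.
\qed

\pp{Lr}{The definition of $\Lcal_r$.}
Let $\Theta_r$ be the collection of the Higgs fields $\theta_t$, for all arcs
in $R_r(X)$ and all $t$. The bundles $L_\theta$ with $\theta\in\Theta_r$ span
a subspace of the finite dimensional space $\NS(X)\otimes\QQ$. Choose finitely
many which span it, and let $\Lcal_r$ be their tensor product.

The bundle $\Lcal_r$ is globally generated. It has degree zero on a curve if
and only if each factor does, and then every $L_\theta$ with
$\theta\in\Theta_r$ does. By proposition \ref{spectral} we have, for every
morphism $\kappa:Y\to X$ from a smooth curve,
\begin{equation}\label{zero}
\deg\kappa^*\Lcal_r=0\quad\Longleftrightarrow\quad
\kappa^*\theta\mbox{ is nilpotent for all }\theta\in\Theta_r\,.
\end{equation}

\section{The curves on which $\Lcal_r$ has degree zero}\label{PROP}

\pp{key}{Proposition.}
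{\em Let $Y$ be a smooth curve, and let $\theta_t$ be the Higgs fields of an
arc $\sigma_t$ in $R_r(Y)$. For all $t$ outside a countable set, $\theta_t$
is nilpotent only if it is zero.}
\proof
By a flag we mean a complete flag of holomorphic subbundles.

\step{Step 1: For $t$ outside a countable set, every flag in $E_t$ extends to
the nearby members of the family.}
The statement is local in $t$. The matrices $\sigma_t(\gamma)$ are given by
convergent power series, and the relations of $\pi_1(Y)$ persist for complex
$t$. So the $E_t$ are the fibers at real points of a holomorphic bundle
$\Ecal$ on $\Delta\times Y$, where $\Delta$ is a disc. Take a line bundle $M$
of large degree on $Y$. After shrinking $\Delta$, the bundle
$\Ecal^\vee\otimes M$ is generated by finitely many sections. Thus
$\Ecal\otimes M^{-1}$ is a subbundle of a trivial bundle $\Ocal^N$.

Let $\Fl$ be the variety of flags $W_1\subset\ldots\subset W_r\subset\CC^N$
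with $\dim W_j=j$. A flag in $\Ecal_t$ is the same as a morphism $Y\to\Fl$
whose last member is $\Ecal_t\otimes M^{-1}$. Hence the pairs
$(t,\mbox{flag in }\Ecal_t)$ form an analytic subset
$$Q\subset\Delta\times\Mor(Y,\Fl)\,.$$
Here $\Mor(Y,\Fl)$ is a countable disjoint union of quasi-projective schemes
\cite{Gro}. We can write $Q$ as a countable union of complex manifolds on each
of which the projection to $\Delta$ is either constant or a submersion. To do
so, remove the singular locus, then the critical locus on the components where
the projection is not constant, and treat the removed sets by induction on the
dimension.

Exclude the countably many values of the constant projections. Every point of
$Q$ over any other $t$ lies on a local holomorphic section of $Q\to\Delta$.
Such a section is the required extension.

\step{Step 2: If $s\in I$ is not excluded and $\theta_s$ is nilpotent, then
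$\theta_s=0$.}
Triangularize $\theta_s$ over the function field of $Y$ and saturate. This
gives a flag $F_\bullet$ in $E_s$ with
$\theta_s(F_j)\subset F_{j-1}\otimes\Omega^1_Y$. Extend it by step 1. For real
$t$ near $s$, the extended flag splits $E_t$ into an orthogonal sum of smooth
line bundles, which vary smoothly with $t$. Choose the identification of
\ref{velocity} for each of these line bundles separately.

The extended flag is now a fixed smooth flag in $V$. It is holomorphic for
every $t$, so it is preserved by the $(0,1)$-part of every $\nabla_t$, and
hence by the $(0,1)$-part of $a_s$. Thus $a_s^{0,1}$ is triangular, while
$\theta_s$ is strictly triangular. It follows that
$$\tr(\theta_s\wedge a_s)=\tr(\theta_s\wedge a_s^{0,1})=0\,.$$
On the other hand, $\tr(\theta_s\wedge\nabla_su_s)=-d\,\tr(\theta_su_s)$
because $\theta_s$ is closed. By (\ref{dec}) and Stokes' theorem,
$$0=\int_Y\tr(\theta_s\wedge a_s)=-\int_Y\tr(\theta_s\wedge\theta_s^*)\,.$$
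For $\theta_s=\varphi\,dz$ the last integrand is
$\tr(\varphi\varphi^*)\,dz\wedge d\bar z$. So $\theta_s=0$.
\qed

\pp{degree}{Theorem.}
{\em Let $\iota:C\to X$ be a morphism from a curve. Then
$\deg\iota^*\Lcal_r=0$ if and only if $\iota^*:R_r(X)\to R_r(C)$ has finite
image modulo conjugation.}
\proof
Let $\nu:Y\to C$ be the normalization, and put $\kappa=\iota\nu$.

Suppose that the image is finite, and let $\rho_t$ be an arc in $R_r(X)$.
Conjugacy classes are compact and $I$ is connected, so $\kappa^*\rho_t$ stays
in one class. This class is a homogeneous space of $\U(r)$. Hence
$\kappa^*\rho_t=g_t\sigma g_t^{-1}$ with $g_t\in\U(r)$ smooth in $t$. For a
suitable identification on $Y$ the connection is then independent of $t$, so
$\kappa^*\theta_t=0$. By (\ref{zero}) the degree is zero.

Conversely, suppose that the degree is zero, and let $\rho_t$ be an arc. By
(\ref{zero}) every $\kappa^*\theta_t$ is nilpotent. By proposition \ref{key},
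$\kappa^*\theta_t=0$ for a dense set of $t$.

Topologically, $C$ arises from $Y$ by identifying finitely many points. So
each element of $\pi_1(C)$ is represented by a loop $\gamma$ composed of
images of smooth paths in $Y$. Let $h_t$ be the holonomy of $\nabla_t$ along
$\iota\gamma$. In a $\nabla_t$-parallel frame along this loop we have
$\dot h_t=-h_t\int_{\iota\gamma}a_t$. For $t$ in our dense set, (\ref{dec})
gives $a_t=\nabla_tu_t$ along the loop. Writing $u$ for the value of $u_t$ at
the base point, we find
$$\dot h_t=-h_t\,(h_t^{-1}u\,h_t-u)=h_tu-u\,h_t\,.$$
So the smooth function $\tr\,h_t$ has derivative zero on a dense set, and is
constant.

Thus the character of $\iota^*\rho$ is constant along every arc. By
\ref{arcs}, only finitely many characters occur. A unitary representation is
determined up to conjugation by its character.
\qed

\section{The generalized Albanese morphisms}\label{GA}

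\pp{def}{The morphism $\alb_r$.}
We define $\alb_r:X\to\Alb_r(X)$ by the Stein factorization of the morphism
given by $\Lcal_r$. Theorem \ref{degree} describes the contracted curves in
terms of representations. Hein also describes them in terms of vector bundles,
and we now make this translation.

\pp{facts}{Semistable bundles.}
Fix a polarization of $X$. Call a vector bundle of rank $r$ {\em admissible}
if it is slope semistable with numerically trivial Chern classes. We use three
standard facts.
\begin{itemize}
\item[(a)] A bundle of rank $r$ is admissible if and only if it has a
filtration by subbundles with flat unitary quotients (\cite{UY} and
\cite[Theorem 2]{Sim}).
\item[(b)] There is a family of admissible bundles, over a scheme of finite
type, in which all of them occur \cite[2.3.1, 3.3.7]{HL}.
\item[(c)] On a polarized projective scheme, the semistable sheaves with given
Hilbert polynomial have a projective moduli space. Its points are the
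S-equivalence classes, and every family induces a morphism to it
\cite[4.3.4]{HL}.
\end{itemize}
Let $M_r(X)$ be the moduli space of admissible bundles. For a curve $C$, let
$M_r(C)$ be that of the semistable sheaves with the Hilbert polynomial of
$\Ocal_C^r$.

\pp{sequiv}{Lemma.}
{\em Let $C$ be a curve and $\sigma,\tau\in R_r(C)$. Then $E_\sigma$ and
$E_\tau$ are semistable, and they are S-equivalent if and only if $\sigma$ and
$\tau$ are conjugate.}
\proof
On a smooth curve, a subbundle of a flat unitary bundle has degree at most
zero, with equality only if it is parallel. Also, holomorphic homomorphisms
between flat unitary bundles are parallel. This is the elementary half of
\cite{NS}, and it proves the lemma for smooth $C$.

In general let $\nu:Y\to C$ be the normalization. Homomorphisms are still
parallel, as we see on $Y$. So it suffices to show that $E=E_\sigma$ is stable
for irreducible $\sigma$. Let $F\subset E$ be a subsheaf of rank $k$ with
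$0<k<r$, and let $F'\subset\nu^*E$ be the subbundle with the same generic
fiber. Trivialize $E$ near a singular point $x$. A general linear projection
$p:\CC^r\to\CC^k$ is bijective on all fibers $F'_y$ with $\nu(y)=x$. It
identifies the stalk $(\nu_*F')_x$ with $(\nu_*\Ocal_Y)_x^k$, and maps the
stalk $F_x$ into $\Ocal_{C,x}^k$. Hence
$$\chi(F)\le\chi(F')-k\cdot{\rm length}(\nu_*\Ocal_Y/\Ocal_C)
=\deg F'+k\chi(\Ocal_C)\le k\chi(\Ocal_C)\,.$$
If equality holds, then $F'$ is parallel and each $p:F_x\to\Ocal_{C,x}^k$ is
bijective. Then $F$ is a subbundle with $\nu^*F=F'$, so it is parallel too.
This contradicts the irreducibility of $\sigma$.
\qed

\pp{main}{Theorem.}
{\em Let $X$ be a smooth projective variety and $r\ge1$. The line bundle
$\Lcal_r$ is globally generated, and $\alb_r:X\to\Alb_r(X)$ is a morphism with
connected fibers onto a normal projective variety. For every morphism
$\iota:C\to X$ from a curve, these conditions are equivalent:
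\begin{itemize}
\item[(1)] $\alb_r\circ\iota$ is constant;
\item[(2)] $\deg\iota^*\Lcal_r=0$;
\item[(3)] $\iota^*:R_r(X)\to R_r(C)$ has finite image modulo conjugation;
\item[(4)] in every family of admissible bundles over a connected scheme $S$,
the pull backs of the members to $C$ are all S-equivalent;
\item[(5)] $\iota^*:M_r(X)\to M_r(C)$ is locally constant.
\end{itemize}}
\proof
The first assertions and the equivalence of (1) and (2) hold by construction.
Conditions (2) and (3) are equivalent by theorem \ref{degree}.

Let $P\subset M_r(C)$ be the set of classes of the bundles $\iota^*E_\rho$
with $\rho\in R_r(X)$. By lemma \ref{sequiv}, condition (3) says that $P$ is
finite. By \ref{facts}(a), the pull backs of the admissible bundles are
semistable, and $P$ is exactly the set of their classes. If $P$ is finite,
then the morphisms $S\to M_r(C)$ and $M_r(X)\to M_r(C)$ have finite image, so
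(4) and (5) hold. Conversely, the base of the family in \ref{facts}(b) and the
scheme $M_r(X)$ have finitely many connected components. So either of (4) and
(5) implies that $P$ is finite.
\qed

\pp{chain}{Corollary.}
{\em A curve of degree zero for $\Lcal_{r+1}$ has degree zero for $\Lcal_r$.
For all large $r$, the bundles $\Lcal_r$ have degree zero on the same curves.}
\proof
The map $\sigma\mapsto\sigma\oplus1$ commutes with pull back and is injective
on conjugacy classes. So the first claim follows from condition (3). Let
$W_r\subset H_2(X,\QQ)$ be spanned by the curves of degree zero for $\Lcal_r$.
A curve has degree zero if and only if its class lies in $W_r$. The $W_r$
decrease, so they are eventually constant.
\qed

\section{Algebraic surfaces and the nef reduction}\label{SURF}

\pp{surf}{The theorem for surfaces.}
For $\dim X=2$, the equivalence of (1), (3) and (4) in theorem \ref{main} is
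\cite[Theorem 6.2]{Hein}, with the divisor of exceptions $D$ equal to zero.
(The base scheme there is understood to be connected, as in
\cite[Theorem 4.8]{Hein}.) In particular, the contraction whose projectivity
is left open in \cite[Remark 6.7]{Hein} is projective.

\pp{nef}{The line bundles and the rational map.}
The equivalence of (2)--(5) and corollary \ref{chain} give
\cite[Theorem 4.8]{Hein}, with $\Lcal_\infty=\Lcal_r$ for large $r$. Hein
identifies two nef bundles when they have degree zero on the same curves, and
in this sense our $\Lcal_r$ represents his.

The morphism $\alb_r$ is a nef reduction of $\Lcal_r$, as required in
\cite[Theorem 5.2]{Hein}. Any other nef reduction $g$ is birationally
equivalent to it, because the general fibers agree. Indeed, a general fiber of
$g$ is compact and connected and $\Lcal_r$ is numerically trivial on it, so
$\alb_r$ contracts it. A general fiber of $\alb_r$ is swept out by curves of
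degree zero through a general point, so $g$ contracts it.

\pp{torsion}{Remark.}
The Chern classes of $E_\rho$ are torsion, but need not vanish in integral
cohomology. If one requires this vanishing, as the wording of \cite[3.1]{Hein}
suggests, then one replaces $R_r(X)$ by the union of the connected components
on which it holds. This set is again semialgebraic, and all proofs remain the
same.

\section{An example}

\pp{example}{A nonzero nilpotent velocity.}
We show that the exceptional set in proposition \ref{key} can be nonempty. Let
$Y$ be a smooth curve of genus $g\ge3$ with a point $p$, and take a general
extension
$$0\to\Ocal_Y(-p)\to E\to\Ocal_Y(p)\to0\,.$$
If $E$ were not stable, then some subsheaf $\Ocal_Y(p-q)$ of $\Ocal_Y(p)$
would lift to $E$. For each $q$ this happens only on a line in the
$(g+1)$-dimensional space $H^1(\Ocal_Y(-2p))$. So $E$ is stable. A nonzero
section of $\Omega^1_Y(-2p)$ defines a nonzero nilpotent Higgs field
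$$\theta:E\to\Ocal_Y(p)\to\Omega^1_Y(-p)\to E\otimes\Omega^1_Y\,.$$
By \cite{NS}, $E=E_\sigma$ for an irreducible $\sigma$, and near $\sigma$ the
set $R_2(Y)$ is an analytic manifold whose tangent space at $\sigma$ consists
of all cocycles. Hence some arc has $\sigma_0=\sigma$ and $\theta_0=\theta$.
This arc has nonzero velocity at $t=0$, yet $\deg L_{\theta_0}=0$. This is why
the proof follows a whole arc and not a single tangent vector.

\end{document}
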